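\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{On the quotient property of random convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gluskin's theorem on the inradius of random polytopes for matrices made of $m$ prescribed rows of a random circulant or Toeplitz matrix of size $N$. For a Gaussian generator and any set of rows, the absolute convex hull of the columns contains, with high probability, a Euclidean ball of radius $\sqrt{2\ln (N/(m\ln N))}-C$. For consecutive rows this is sharp up to the additive constant. The optimal $\ell_1$-quotient property therefore holds as soon as $m\leq N/(\ln N)^{1+\delta}$, and the exponent $1$ cannot be lowered. For a generator made of random signs and $m\leq N^{1-\delta}$, we obtain the same inclusion as for independent signs. It follows that basis pursuit from subsampled random convolutions is robust to a noise of unknown level. The main step is an empirical small-ball estimate that holds in all directions at once, including those in which the matrix concentrates poorly.

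Keywords: quotient property, random polytope, partial random circulant matrix, small-ball estimate, transportation inequality, compressed sensing.
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group of order $n$ and let $\xi=(\xi_x)_{x\in G}$ be a family of independent random variables, called the \textit{generator}. These variables will be either standard Gaussian or uniform random signs. Given two deterministic sets $\Omega,J\subset G$, we study the \textit{random convolution matrix}
\begin{equation}
\Gamma=(\xi_{i-j})_{i\in\Omega,\,j\in J},\qquad m=|\Omega|\leq N=|J|,\qquad N\geq \max\{n/2,2\}.  \label{model}
\end{equation}
The choice $G=J=\Z_N$ gives a \textit{partial random circulant matrix}. The choice $G=\Z_{2N}$ and $\Omega\subset J=\{1,\dots,N\}$ gives $m$ rows of a random \textit{Toeplitz} matrix. Such matrices are standard models of structured measurements in compressed sensing, see \cite{RRT12,KMR14,MRW18}.

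Write $|\cdot|_p$ for the $\ell_p$ norm, $B_p^N$ for its unit ball in $\R^N$, and $|\cdot|=|\cdot|_2$. We are interested in the largest Euclidean ball inside the random polytope $\Gamma B_1^N$. By duality, its radius, the \textit{inradius}, is
\begin{equation}
r(\Gamma)=\max\{r\geq 0\,;\ rB_2^m\subset\Gamma B_1^N\}=\min_{|y|=1}|\Gamma^{\top}y|_\infty .  \label{inradius}
\end{equation}
For a matrix with independent Gaussian entries, a classical theorem of Gluskin \cite{Glu89} says that the inradius is of order $\sqrt{\ln(eN/m)}$. In compressed sensing this lower bound is called the \textit{$\ell_1$-quotient property}. Wojtaszczyk \cite{Woj10} discovered that it makes basis pursuit robust to noise without any knowledge of the noise level, a conclusion that restricted isometry alone does not provide.

Gluskin's theorem and its consequences have been extended to subgaussian entries \cite{LPRT05,DPW09}, Weibull entries \cite{Fou14}, log-concave columns \cite{DGT09} and heavy-tailed distributions \cite{KKR18,GKKMR22}. All these results need \textit{independent columns}. For structured matrices one may bound the inradius from below by the smallest singular value divided by $\sqrt N$; singular values are the route taken in \cite{BA18} for bounded orthonormal systems. This gives at best a constant, and misses the whole factor $\sqrt{\ln(eN/m)}$. Although restricted isometry has long been available for the matrices (\ref{model}), it has remained unknown, as far as we are aware, whether they have the quotient property.

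The difficulty is that the behavior of $\Gamma^\top y$ depends strongly on the direction $y$. If the Fourier transform of $y$ is flat, the $N$ coordinates of $\Gamma^\top y$ are nearly independent. If it is concentrated, they may carry only about $N/m$ degrees of freedom. A failure probability of order $\exp(-N/m)$ cannot pay for a net of the sphere once $m$ is larger than $\sqrt N$. The same obstruction is responsible for the quadratic worst-case sample size in the analysis of convolutional phase retrieval in \cite{QZEW20}.

We show in Section \ref{sec_limits} that these directions do affect the answer. With a Gaussian generator and consecutive rows, the inradius is at most $\sqrt{2\ln_+(N/(m\ln N))}+C$. The ratio $N/m$ of the independent case has to be divided by a logarithm.

In Section \ref{sec_optimal} we prove that \textit{nothing more is lost, whatever the set of rows}. This determines the inradius of a Gaussian Toeplitz matrix up to an additive constant, and gives the range of $m$ in which the quotient property holds. The proof describes a direction by stages, and exposes each Fourier coefficient of the generator as soon as the corresponding coefficient of the direction is known with some relative accuracy. Large coefficients are thus treated while the description is still short. We then transfer the result to random signs for $m\leq N^{1-\delta}$, and deduce guarantees for noise-blind recovery.

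Sections \ref{sec_proofs_limits} and \ref{sec_proofs_optimal} contain the proofs. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We set $\ln_+=\max\{\ln,0\}$ and, throughout the paper,
\begin{equation}
\eta=\frac{m\ln N}{N},\qquad T=\sqrt{2\ln_+(1/\eta)},\qquad s_*=\frac{m}{\ln(eN/m)}.  \label{param}
\end{equation}

\section{The quotient property and its limits for convolutions\label{sec_limits}}

Section \ref{ssec_indep} recalls what is known for independent entries. In Section \ref{ssec_upper} we bound the inradius of a Gaussian convolution from above.

\subsection{The case of independent entries\label{ssec_indep}}

We follow the normalization of \cite{FR13,KKR18}.

\begin{definition}
An $m\times N$ matrix $A$ has the \textbf{$\ell_1$-quotient property} with constant $d$ relative to a norm $\|\cdot\|$ on $\R^m$ if, for every $w\in\R^m$, there is $u\in\R^N$ such that
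\[
Au=w\qquad\text{and}\qquad |u|_1\leq d\sqrt{s_*}\,\|w\| .
\]
\end{definition}

For $A=\Gamma/\sqrt m$ and the Euclidean norm, the best constant is
\begin{equation}
d=\frac{\sqrt{\ln(eN/m)}}{r(\Gamma)} .  \label{best_d}
\end{equation}
The question is whether $d$ stays bounded as the dimensions grow. The benchmark is the following result, see also Theorems 1 and 2 in \cite{KKR18}.

\begin{theorem}[\cite{Glu89,LPRT05}]
\label{th_indep}Let $H$ be an $m\times N$ matrix with independent entries and $N\geq Cm$. With probability at least $1-Ce^{-cm}$:
\begin{enumerate}
\item if the entries are standard Gaussian, then $HB_1^N\supset c\sqrt{\ln(eN/m)}\,B_2^m$;
\item if they are random signs, then $HB_1^N\supset c\big(B_\infty^m\cap\sqrt{\ln(eN/m)}\,B_2^m\big)$.
\end{enumerate}
\end{theorem}

The intersection in the second case is unavoidable, since the polytope lies in the cube. It corresponds to the quotient property relative to the \textit{clipped norm}
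\begin{equation}
\|w\|_{\mathrm{cl}}=\max\big\{|w|,\ \sqrt{\ln(eN/m)}\,|w|_\infty\big\} .  \label{clipped}
\end{equation}

\subsection{Upper bounds for the inradius\label{ssec_upper}}

A convolution cannot do better than a matrix with independent entries. This follows from the classical argument of \cite{Glu89}, which uses only the lengths of the columns. We record it with its leading constant.

\begin{proposition}
\label{prop_generic}Assume that the generator is Gaussian. With probability tending to one as $N\to\infty$, uniformly in $G$, $\Omega$ and $J$,
\[
r(\Gamma)\leq\sqrt{2\ln(N/m)}+C .
\]
\end{proposition}

For consecutive rows, a second obstruction appears.

\begin{proposition}
\label{prop_interval}Assume that the generator is Gaussian, $G=\Z_n$ and $\Omega=\{1,\dots,m\}$. With probability tending to one as $N\to\infty$, uniformly in $m$, $n$ and $J$,
\[
r(\Gamma)\leq T+C .
\]
\end{proposition}

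The directions behind Proposition \ref{prop_interval} are pure oscillations on $\Omega$. Each one sees only a narrow band of frequencies of the generator. There are polynomially many disjoint bands, and in one of them the generator is unusually small.

The two bounds differ by $O(1)$ when $\ln(N/m)\geq(\ln\ln N)^2$. On the other hand, for $m$ of order $N/\ln N$ the inradius of a Gaussian Toeplitz matrix stays bounded, while that of a matrix with independent Gaussian entries is of order $\sqrt{\ln\ln N}$.

\section{Optimal inclusions for random convolutions\label{sec_optimal}}

We treat Gaussian generators in Section \ref{ssec_gauss} and random signs in Section \ref{ssec_signs}. The consequences for compressed sensing are given in Section \ref{ssec_cs}. Unless otherwise stated, the set $\Omega$ is arbitrary.

\subsection{A uniform small-ball estimate\label{ssec_gauss}}

Let $Q(u)=\P(|Z|>u)$, where $Z$ is standard Gaussian. For a fixed unit vector $y$, the expected number of coordinates of $\Gamma^\top y$ that exceed $u$ in absolute value is $NQ(u)$. Our main theorem says that this count remains correct in all directions simultaneously, up to constant factors and a bounded shift of the level.

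\begin{theorem}
\label{th_main}There is an absolute constant $\eta_0>0$ with the following property. Assume that the generator is Gaussian and that $\eta\leq\eta_0$. Let $3\leq u\leq T-1$ and $k=NQ(u)$. With probability at least $1-2\exp(-k/(32m))\geq 1-N^{-2}$, every unit vector $y\in\R^\Omega$ satisfies
\begin{align}
\big|\{j\in J\,;\ |(\Gamma^\top y)_j|>u-3\}\big|&\geq k/16,  \label{count_low}\\
\big|\{j\in J\,;\ |(\Gamma^\top y)_j|>u+3\}\big|&\leq 4k .  \label{count_up}
\end{align}
\end{theorem}

\begin{corollary}
\label{cor_inradius}Assume that the generator is Gaussian. With probability at least $1-N^{-2}$,
\[
r(\Gamma)\geq\sqrt{2\ln_+\frac{N}{m\ln N}}-C .
\]
If $G=\Z_n$ and $\Omega=\{1,\dots,m\}$, then $|r(\Gamma)-T|\leq C$ with probability tending to one as $N\to\infty$, uniformly over $1\leq m\leq N$.
\end{corollary}

Thus consecutive rows are the worst choice, up to an additive constant. By Proposition \ref{prop_generic}, \textit{every} set of rows gives $r(\Gamma)=\sqrt{2\ln(N/m)}+O(1)$ with high probability when $\ln(N/m)\geq(\ln\ln N)^2$.

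Counting large coordinates, as in (\ref{count_low}), is the principle of the small-ball method of \cite{KM15,Men15}, which was applied to random polytopes in \cite{GKKMR22}. In those works the count is a sum of independent indicators. Here it is not, and we replace the empirical process argument by a coupling, Proposition \ref{prop_coupling} below.

The coupling combines several known ideas. Multiscale approximation of the values of a trigonometric polynomial underlies the restricted isometry estimates of \cite{Bou14,HR17}. We produce the approximations by the perceptron algorithm \cite{Nov62}. We measure the dependence of a direction on the generator by entropy, scale by scale, in the spirit of \cite{AAV18}, and we convert entropy into distance by Talagrand's transportation inequality \cite{Tal96}. The new point is an order of exposure that makes each coordinate of $\Gamma^\top y$ close to the terminal value of a martingale with Gaussian increments. This gives lower bounds as well as upper bounds, with no loss in the leading constant.

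\subsection{A transfer to random signs\label{ssec_signs}}

The proof of Theorem \ref{th_main} uses the independence of the Fourier coefficients of the generator, which is specific to the Gaussian law. However, its conclusion is precise enough to be transferred.

\begin{theorem}
\label{th_signs}For every $\delta\in(0,1)$ there are $c(\delta)>0$ and $N_0(\delta)$ with the following property. If the generator is made of random signs, $N\geq N_0(\delta)$ and $m\leq N^{1-\delta}$, then with probability at least $1-N^{-2}$,
\[
\Gamma B_1^N\supset c(\delta)\big(B_\infty^m\cap\sqrt{\ln N}\,B_2^m\big) .
\]
\end{theorem}

In this range $\ln N$ and $\ln(eN/m)$ are comparable, so we recover the second inclusion of Theorem \ref{th_indep}. For the proof, we write a Gaussian generator $g$ as $a\xi+\sqrt{1-a^2}\,g'$, with $g'$ Gaussian, up to an error much smaller than $a^2$. We then apply (\ref{count_low}) to $g$ and (\ref{count_up}) to $g'$. Since the two estimates have the same leading constant, the signs must account for the difference. We do not obtain the sharp range of $m$ for random signs, and we leave this question open.

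\subsection{Noise-blind recovery\label{ssec_cs}}

Fix $\delta\in(0,1)$ and consider the two following settings.
\begin{itemize}
\item (\textbf{G}) The generator is Gaussian, $m\leq N/(\ln N)^{1+\delta}$, and $\|\cdot\|$ is the Euclidean norm.
\item (\textbf{S}) The generator is made of random signs, $m\leq N^{1-\delta}$, and $\|\cdot\|$ is the clipped norm (\ref{clipped}).
\end{itemize}

\begin{corollary}
\label{cor_quotient}Under (\textbf{G}) or (\textbf{S}), and for $N\geq N_0(\delta)$, the matrix $\Gamma/\sqrt m$ has the $\ell_1$-quotient property relative to $\|\cdot\|$, with a constant $d(\delta)$, with probability at least $1-N^{-2}$.

Conversely, take a Gaussian generator and consecutive rows. If $N/m\to\infty$ and $N/m\leq(\ln N)^{1+o(1)}$, then the best constant (\ref{best_d}) tends to infinity in probability.
\end{corollary}

Let $A=\Gamma/\sqrt m$ and suppose that we observe $Ax+w$, where nothing is known about $w$. \textit{Basis pursuit} returns any
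\[
\hat x\in\arg\min\{|z|_1\,;\ Az=Ax+w\} .
\]
We write $\sigma_s(x)$ for the $\ell_1$ distance from $x$ to the set of $s$-sparse vectors.

\begin{corollary}
\label{cor_bp}Let $G=J=\Z_N$. Assume (\textbf{G}) or (\textbf{S}), $N\geq N_0(\delta)$ and $m\geq Cs\ln^4N$. With probability at least $1-2N^{-2}$, for all $x\in\R^N$, $w\in\R^m$ and $p\in[1,2]$,
\[
|\hat x-x|_p\leq C(\delta)\,s^{1/p-1}\big(\sigma_s(x)+\sqrt{s_*}\,\|w\|\big) .
\]
\end{corollary}

For $p=1$ this is the error bound known for independent entries \cite{FR13,KKR18}. For $p=2$ the noise is multiplied by $\sqrt{s_*/s}$, which is a power of $\ln N$ when $s$ is as large as allowed. This factor and the condition on $s$ come only from the restricted isometry theorem of \cite{KMR14} that we use.

\section{Proofs related to Section \ref{sec_limits}\label{sec_proofs_limits}}

The following notation is used in all the proofs. Vectors of $\R^\Omega$ are extended by zero to $G$. For $b,f\in\R^G$ and $x\in G$, set
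\[
X_x(b,f)=\sum_{i\in G}b_if_{i-x},
\]
so that $(\Gamma^\top y)_j=X_j(y,\xi)$. This is the scalar product of $f$ with a translate of $b$. A Gaussian generator is denoted by $g$.

The letter $\chi$ runs over the characters of $G$, a character being identified with its conjugate. Let $V_\chi$ be the real span of $\mathrm{Re}\,\chi$ and $\mathrm{Im}\,\chi$. These spaces have dimension one or two, are invariant under translations, and form an orthogonal decomposition of $\R^G$. Write $b_\chi$ for the projection of $b$ onto $V_\chi$. Then $X_x(b,f)=\sum_\chi X_x(b_\chi,f_\chi)$, and Parseval's identity gives
\begin{equation}
\sum_{x\in G}X_x(b,f)^2=n\sum_\chi\frac{|b_\chi|^2|f_\chi|^2}{\dim V_\chi} .  \label{parseval}
\end{equation}
Together with the triangle inequality, this yields
\begin{equation}
\Big(\sum_{x\in G}X_x(b,f)^2\Big)^{1/2}\leq\min\Big\{|b|_1,\ \sqrt n\max_\chi|b_\chi|\Big\}\,|f| .  \label{opnorm}
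\end{equation}
The Gaussian inequalities that we need are stated in Section \ref{ssec_tools}.

\bigskip

\begin{proof}[Proof of Proposition \ref{prop_generic}]
Suppose first that $m\leq\ln^3N$. Taking a coordinate vector in (\ref{inradius}) and using a union bound, we get, with probability tending to one,
\begin{equation}
r(\Gamma)\leq\max_x|g_x|\leq\sqrt{2\ln(2n)}+1\leq T+2 .  \label{small_m}
\end{equation}
The last inequality holds for large $N$ because $T^2=2\ln N-O(\ln\ln N)$. Since $T\leq\sqrt{2\ln(N/m)}$, this case is settled.

Let now $m>\ln^3N$. Each column of $\Gamma$ is standard Gaussian in $\R^m$. With probability at least $1-1/N$, all of them have length at most $R=\sqrt m+2\sqrt{\ln N}$. Fix such a matrix, let $W$ be standard Gaussian in $\R^m$ and set $t=\sqrt{2\ln(N/m)}+4$. By (\ref{correlation}),
\[
\P\big(|\Gamma^\top W|_\infty\leq tR\big)\geq\big(1-e^{-t^2/2}\big)^N\geq\exp\big(-2Ne^{-t^2/2}\big)>\exp(-m/t^2).
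\]
Chernoff's bound for the chi-square distribution gives $\P(|W|\leq(1-1/t)\sqrt m)\leq\exp(-m/t^2)$. Some value of $W$ therefore satisfies $|\Gamma^\top W|_\infty\leq tR$ and $|W|>(1-1/t)\sqrt m$. Hence, for large $N$,
\[
r(\Gamma)\leq\frac{t^2}{t-1}\Big(1+\frac{2}{\ln N}\Big)\leq t+3,
\]
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_interval}]
By (\ref{small_m}) we may assume $m>\ln^3N$. We may also assume $m\leq n/2$, because adding rows decreases $r(\Gamma)$, and $T=0$ for $m\geq\lfloor n/2\rfloor$ and large $N$.

For integers $1\leq p\leq 3\sqrt m/4$, let $\theta_p=\pi/4+2p/\sqrt m$, which lies in $[\pi/4,3\pi/4]$. Let $y^p$ be the unit vector with coordinates $c_p\cos(\theta_pi)$, $1\leq i\leq m$. As $\sum_{i\leq m}\cos^2(\theta_pi)\geq m/2-1$, we have $c_p\leq2/\sqrt m$. Identify each $\chi$ with its frequency $\phi\in[0,\pi]\cap(2\pi/n)\Z$. Write $y^p=u^p+v^p$, where $u^p$ is the projection onto the frequencies with $|\phi-\theta_p|<m^{-1/2}$. These bands are disjoint, so the processes $(X_x(u^p,g))_{x\in G}$ are independent for different values of $p$.

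Summing geometric series shows that the Fourier transform of $y^p$ at $\pm\phi$ has modulus at most $Cm^{-1/2}|\phi-\theta_p|^{-1}$. Consequently,
\[
|v^p|^2\leq\frac{C}{mn}\sum_{|\phi-\theta_p|\geq m^{-1/2}}\frac{1}{|\phi-\theta_p|^{2}}\leq\frac{C}{\sqrt m}.
\]
Since $\sqrt m>\ln^{3/2}N$, a union bound gives $\max_{p,x}|X_x(v^p,g)|\leq1$ with probability tending to one.

Split $\Z_n$ into at most $4N/m$ intervals of length at most $m$, and let $B$ be one of them. For $x\in B$, viewed as an interval of integers,
\[
X_x(y^p,g)=c_p\sum_{z=1-x}^{m-x}\big(\cos(\theta_px)\cos(\theta_pz)-\sin(\theta_px)\sin(\theta_pz)\big)g_z .
\]
As $x$ ranges over $B$, the index $z$ stays in an interval of fewer than $2m\leq n$ integers. Doob's inequality for the partial sums of $\cos(\theta_pz)g_z$ and of $\sin(\theta_pz)g_z$ gives
\[
\E\max_{x\in B}|X_x(y^p,g)|\leq 8c_p\sqrt{2m}\leq23 .
\]
The processes attached to $u^p$ and $v^p$ are independent and centered, so Jensen's inequality gives the same bound for $u^p$. Define $t>0$ by
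\[
e^{-t^2/2}=\min\Big\{\frac12,\frac{m\ln m}{32N}\Big\}.
\]
Applying (\ref{concentration}) on each interval and then (\ref{correlation}), we obtain
\[
\P\Big(\max_{x\in G}|X_x(u^p,g)|\leq t+23\Big)\geq\big(1-e^{-t^2/2}\big)^{4N/m}\geq m^{-1/4}.
\]
There are at least $\sqrt m/2$ such events and they are independent. With probability tending to one, one of them occurs, and then $r(\Gamma)\leq t+24$.

It remains to compare $t$ and $T$. If $m\geq\sqrt N$, then $t^2\leq T^2+2\ln64$. If $m<\sqrt N$, then $t^2\leq T^2+2\ln(32\ln N)$, while $T^2\geq\frac12\ln N$ for large $N$. In both cases $t\leq T+C$.
\end{proof}

\section{Proofs related to Section \ref{sec_optimal}\label{sec_proofs_optimal}}

\subsection{Proof of Theorem \ref{th_main}}

The theorem rests on the following statement, in which the direction may depend on the generator in any way.

\begin{proposition}
\label{prop_coupling}Assume that $\eta\leq1/4$. Let $y=y(g)$ be a Borel function of $g$ with values in the unit sphere of $\R^\Omega$. Let $j$ be uniform on $J$ and independent of $g$. On an extension of the probability space, there is a standard Gaussian variable $Z$ such that
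\[
\P\big(|X_j(y,g)-Z|>2\big)\leq C\eta\ln^2(1/\eta).
\]
\end{proposition}

We first deduce Theorem \ref{th_main} and its corollary.

\bigskip

\begin{proof}[Proof of Theorem \ref{th_main}]
We have $Q(u)\geq Q(T-1)\geq c\eta e^T/T$. We may therefore choose $\eta_0$ so that $T\geq4$, the bound of Proposition \ref{prop_coupling} is at most $Q(u)/2$, and $k\geq96\,m\ln N$. The last condition gives $2\exp(-k/(32m))\leq N^{-2}$.

Define the $1$-Lipschitz functions
\[
h_-(v)=\min\{(|v|-u+3)_+,1\},\qquad h_+(v)=\min\{(|v|-u-2)_+,1\},
\]
and set
\[
\Psi_-=\min_{|y|=1}\Big(\sum_{j\in J}h_-(X_j(y,g))^2\Big)^{1/2},\qquad
\Psi_+=\max_{|y|=1}\Big(\sum_{j\in J}h_+(X_j(y,g))^2\Big)^{1/2}.
\]
The count in (\ref{count_low}) is at least $\Psi_-^2$, and the count in (\ref{count_up}) is at most $\Psi_+^2$. By (\ref{opnorm}) and $|y|_1\leq\sqrt m$, both $\Psi_-$ and $\Psi_+$ are $\sqrt m$-Lipschitz functions of $g$.

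The functions being optimized are continuous and the sphere is compact, so there are a Borel minimizer $y_-(g)$ and a Borel maximizer $y_+(g)$. Proposition \ref{prop_coupling} gives
\begin{align*}
\E\Psi_-^2&\geq N\,\P\big(|X_j(y_-,g)|\geq u-2\big)\geq k/2,\\
\E\Psi_+^2&\leq N\,\P\big(|X_j(y_+,g)|>u+2\big)\leq3k/2 .
\end{align*}
Since $\mathrm{Var}\,\Psi_-\leq m\leq k/4$, we get $\E\Psi_-\geq\sqrt k/2$. Also $\E\Psi_+\leq\sqrt{3k/2}$. By (\ref{concentration}), each of the events $\{\Psi_-<\sqrt k/4\}$ and $\{\Psi_+>2\sqrt k\}$ has probability at most $\exp(-k/(32m))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_inradius}]
If $\eta\leq\eta_0$, then (\ref{count_low}) with $u=T-1$ gives $r(\Gamma)\geq T-4$. Otherwise $T$ is bounded by an absolute constant and the lower bound is trivial. The second assertion now follows from Proposition \ref{prop_interval}.
\end{proof}

We turn to Proposition \ref{prop_coupling}. The first lemma describes a direction by a sequence of words, each of which halves the error on its Fourier coefficients. Set
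\[
\Delta_i=2^{1-i}\sqrt{m/n},\qquad i\geq0,
\]
and let $H$ denote Shannon entropy.

\begin{lemma}
\label{lem_code}To each unit vector $y\in\R^\Omega$ one can associate, in a Borel way, words $\omega_0,\omega_1,\dots$ over an alphabet of $2n$ letters and vectors $w_0=0,w_1,\dots$ such that $w_i$ is a function of $(\omega_0,\dots,\omega_i)$ and
\begin{equation}
\max_\chi|(y-w_i)_\chi|\leq\Delta_i,\qquad\sum_{i\geq0}4^{-i}\ell_i\leq1,  \label{code}
\end{equation}
where $\ell_i$ is the length of $\omega_i$. If $y$ is random, then
\begin{equation}
\sum_{i\geq0}4^{-i}H(\omega_0,\dots,\omega_i)\leq4\ln(4n).  \label{entropy}
\end{equation}
\end{lemma}

\begin{proof}
The normalized nonzero real and imaginary parts of the characters form an orthonormal basis $(\varphi_\nu)_{\nu\leq n}$ of $\R^G$, with $|\varphi_\nu|_\infty\leq\sqrt{2/n}$. The vectors $v_\nu=\sqrt{n/(2m)}\,\mathbf 1_\Omega\varphi_\nu$ have length at most one.

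Start from $w=0$ and run the stages $i=0,1,\dots$ in order. During stage $i$, as long as some $\nu$ satisfies $|\langle y-w,v_\nu\rangle|>2^{-i}$, take the smallest such $\nu$ and replace $w$ by $w\pm2^{-i}v_\nu$, with the sign of this scalar product. Append the pair $(\nu,\pm)$ to $\omega_i$. Each update lowers $|y-w|^2$ by at least $4^{-i}$. Hence every stage terminates and the second part of (\ref{code}) holds. No update occurs at stage $0$.

Let $w_i$ be the value of $w$ after stage $i$. As $y-w_i$ is supported on $\Omega$, we have $|\langle y-w_i,\varphi_\nu\rangle|\leq2^{-i}\sqrt{2m/n}$ for all $\nu$. This gives the first part of (\ref{code}).

Giving mass $2^{-\ell-1}(2n)^{-\ell}$ to each word of length $\ell$ defines a probability distribution. By Gibbs' inequality, $H(\omega_i)\leq(\E\ell_i+1)\ln(4n)$. Subadditivity of entropy then bounds the left-hand side of (\ref{entropy}) by
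\[
\frac43\sum_{i\geq0}4^{-i}H(\omega_i)\leq\frac43\Big(1+\frac43\Big)\ln(4n),
\]
which is at most $4\ln(4n)$.
\end{proof}

Until the end of the proof of Proposition \ref{prop_coupling}, the words are those of $y(g)$. We call a random vector $b\in\R^G$ \textit{$\beta$-predictable} if there is a deterministic finite number of pairwise disjoint random sets of characters $K_0,K_1,\dots$ such that:
\begin{itemize}
\item $K_i$ and $(b_\chi)_{\chi\in K_i}$ are functions of $(\omega_0,\dots,\omega_i)$;
\item $|b_\chi|\leq\beta\Delta_i$ for $\chi\in K_i$, and $b_\chi=0$ if $\chi$ belongs to no $K_i$.
\end{itemize}

\begin{lemma}
\label{lem_pred}Let $b$ be $\beta$-predictable. One can write $X_x(b,g)=M_x+U_x$ for $x\in G$, where $M_x$ and $U_x$ are functions of $g$ and
\begin{gather}
\E\sum_{x\in G}U_x^2\leq32\beta^2m\ln(4n),  \label{err}\\
\E\exp\big(\theta M_x-\theta^2|b|^2/2\big)=1\qquad\text{for all }\theta\in\mathbb C\text{ and }x\in G.  \label{mart}
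\end{gather}
\end{lemma}

\begin{proof}
Fix $i$ and condition on a value of $(\omega_0,\dots,\omega_i)$ of probability $q>0$. There are finitely many such values, and each determines $K_0,\dots,K_i$. The conditional law of $g$ has density at most $1/q$ with respect to the standard Gaussian law. The same is true of the conditional law of $(g_\chi)_{\chi\in K_0\cup\dots\cup K_i}$, whose relative entropy is thus at most $\ln(1/q)$.

Apply to this vector the triangular map of Theorem \ref{th_transport}, with the coordinates from $K_i$ placed last. Call $(\tilde g_\chi)_{\chi\in K_i}$ the corresponding last coordinates of the image. Averaging over the values of the words gives
\begin{equation}
\E\sum_{\chi\in K_i}|g_\chi-\tilde g_\chi|^2\leq2H(\omega_0,\dots,\omega_i).  \label{cost}
\end{equation}
Let $\mathcal F_i$ be generated by $\omega_0,\dots,\omega_i$ and by the $g_\chi$ with $\chi\in K_0\cup\dots\cup K_{i-1}$. These $\sigma$-fields increase with $i$. The vector $(\tilde g_\chi)_{\chi\in K_i}$ is $\mathcal F_{i+1}$-measurable, and it is standard Gaussian conditionally on $\mathcal F_i$.

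Set
\[
M_x=\sum_i\sum_{\chi\in K_i}X_x(b_\chi,\tilde g_\chi),\qquad U_x=\sum_i\sum_{\chi\in K_i}X_x(b_\chi,g_\chi-\tilde g_\chi).
\]
Conditionally on $\mathcal F_i$, the $i$-th term of $M_x$ is centered Gaussian with variance $\sum_{\chi\in K_i}|b_\chi|^2$. These variances are bounded and add up to $|b|^2$, so successive conditioning gives (\ref{mart}). Finally, by (\ref{parseval}) and (\ref{cost}),
\[
\E\sum_{x\in G}U_x^2\leq2n\beta^2\sum_i\Delta_i^2H(\omega_0,\dots,\omega_i)=8\beta^2m\sum_i4^{-i}H(\omega_0,\dots,\omega_i),
\]
and (\ref{err}) follows from (\ref{entropy}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_coupling}]
Let $\varepsilon\in(0,1/2]$, to be chosen at the end, and let $L=\lceil\log_4(1/\eta)\rceil$. We split $y$ into $L+1$ predictable vectors and a remainder.

Take an integer $I$ so large that $\varkappa=3\Delta_I/\varepsilon$ satisfies $n\varkappa^2\leq\varepsilon^2\eta$. Call $\chi$ \textit{active} if $|(w_i)_\chi|\geq2\Delta_i/\varepsilon$ for some $i\leq I$, and let $i(\chi)$ be the first such $i$. Since $w_0=0$, we have $i(\chi)\geq1$. By (\ref{code}), an inactive $\chi$ satisfies $|y_\chi|\leq\varkappa$. For an active $\chi$ and $i=i(\chi)$, (\ref{code}) and the minimality of $i$ give
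\begin{equation}
\Delta_i\leq\varepsilon|y_\chi|,\qquad|(w_i)_\chi|\leq\frac{2\Delta_{i-1}}{\varepsilon}+\Delta_{i-1}+\Delta_i\leq\frac{7\Delta_i}{\varepsilon}.  \label{active}
\end{equation}
With sums over the active characters, define
\[
b^0=\sum_\chi(w_{i(\chi)})_\chi,\qquad b^l=\sum_\chi\big(w_{i(\chi)+l}-w_{i(\chi)+l-1}\big)_\chi\quad(1\leq l\leq L),
\]
and let $b^*=y-b^0-\dots-b^L$.

The event $\{i(\chi)=i\}$ depends only on $\omega_0,\dots,\omega_i$. Hence $b^0$ is $(7/\varepsilon)$-predictable, with $K_i=\{\chi\,;\ i(\chi)=i\}$. For $l\geq1$ we have $|b^l_\chi|\leq3\Delta_{i(\chi)+l}$, so $b^l$ is $3$-predictable, with $K_i=\{\chi\,;\ i(\chi)+l=i\}$. Moreover, (\ref{code}) and (\ref{active}) give
\begin{equation}
|y-b^0|\leq(\varepsilon^2+n\varkappa^2)^{1/2}\leq2\varepsilon,\qquad|b^l|\leq3\varepsilon2^{-l}\quad(l\geq1).  \label{norms}
\end{equation}

Write $X_x(b^l,g)=M^l_x+U^l_x$ as in Lemma \ref{lem_pred}. Since $j$ is uniform on $J$ and $n\leq2N$, (\ref{err}) gives
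\begin{equation}
\E(U^0_j)^2\leq C\eta/\varepsilon^2,\qquad\E(U_j^l)^2\leq C\eta\quad(l\geq1).  \label{U}
\end{equation}
For the remainder, $|b^*_\chi|\leq\Delta_{i(\chi)+L}\leq2^{-L}|b^0_\chi|$ if $\chi$ is active, and $|b_\chi^*|\leq\varkappa$ otherwise. By (\ref{parseval}),
\[
\sum_{x\in G}X_x(b^*,g)^2\leq\eta\sum_{x\in G}X_x(b^0,g)^2+n\varkappa^2|g|^2 .
\]
As $|b^0|\leq2$, (\ref{mart}) implies $\E(M_x^0)^2\leq4$. Using (\ref{err}) once more, we find $\E X_j(b^*,g)^2\leq C\eta/\varepsilon^2$. Together with (\ref{U}), this shows that
\begin{equation}
R_2=X_j(b^*,g)+\sum_{l=0}^LU_j^l\qquad\text{satisfies}\qquad\E R_2^2\leq C\eta\,(\varepsilon^{-1}+L)^2 .  \label{R2}
\end{equation}

It remains to study the martingale terms. Let $\sigma=1+2\varepsilon$. By (\ref{norms}), $0\leq\sigma^2-|b^0|^2\leq8\varepsilon$. Take a standard Gaussian variable $Z'$ independent of $(g,j)$ and set
\[
Z=\sigma^{-1}\Big(M_j^0+\sqrt{\sigma^2-|b^0|^2}\,Z'\Big).
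\]
For real $\theta$, integrating first over $Z'$ and applying (\ref{mart}) at $\mathrm i\theta$ gives
\[
\E e^{\mathrm i\theta\sigma Z}=e^{-\theta^2\sigma^2/2}\,\E\exp\big(\mathrm i\theta M_j^0+\theta^2|b^0|^2/2\big)=e^{-\theta^2\sigma^2/2}.
\]
Thus $Z$ is standard Gaussian. We have $X_j(y,g)=Z+R_1+R_2$, where
\[
R_1=2\varepsilon Z-\sqrt{\sigma^2-|b^0|^2}\,Z'+\sum_{l=1}^LM_j^l .
\]
By (\ref{mart}) for real $\theta$ and (\ref{norms}), the subgaussian norm of $M_j^l$ is at most $C\varepsilon2^{-l}$ for $l\geq1$. By the triangle inequality, that of $R_1$ is at most $C\sqrt\varepsilon$. Hence $\P(|R_1|>1)\leq2\exp(-c_1/\varepsilon)$ for an absolute constant $c_1\in(0,1/2]$.

Choose $\varepsilon=c_1/\ln(1/\eta)$. Then $\P(|R_1|>1)\leq2\eta$, while (\ref{R2}) and Markov's inequality give $\P(|R_2|>1)\leq C\eta\ln^2(1/\eta)$.
\end{proof}

\subsubsection{Probabilistic tools\label{ssec_tools}}

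Let $W$ be a standard Gaussian vector. If $F$ is $\lambda$-Lipschitz, then
\begin{equation}
\mathrm{Var}\,F(W)\leq\lambda^2,\qquad\P\big(F(W)-\E F(W)\geq\lambda t\big)\leq e^{-t^2/2}\quad(t\geq0),  \label{concentration}
\end{equation}
see for instance \cite{BLM13}. If $S_1,\dots,S_q$ are closed, convex and symmetric about the origin, Royen's correlation inequality \cite{Roy14} states that
\begin{equation}
\P\Big(W\in\bigcap_{l\leq q}S_l\Big)\geq\prod_{l\leq q}\P(W\in S_l).  \label{correlation}
\end{equation}

We use Talagrand's transportation inequality in its triangular form, which is the one-dimensional inequality combined with the chain rule for relative entropy. Let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}[\cite{Tal96}]
\label{th_transport}Let $Y$ be a random vector of $\R^q$ with finite relative entropy $\mathcal K$ with respect to the standard Gaussian law. Let $F_l$ be the conditional distribution function of $Y_l$ given $Y_1,\dots,Y_{l-1}$, and set $\tilde Y_l=\Phi^{-1}(F_l(Y_l))$. Then, for each $l$, the vector $(\tilde Y_l,\dots,\tilde Y_q)$ is standard Gaussian and independent of $(Y_1,\dots,Y_{l-1})$, and
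\[
\E|Y-\tilde Y|^2\leq2\mathcal K .
\]
\end{theorem}

We also need the one-dimensional case of Caffarelli's contraction theorem \cite{Caf00}: if a law on $\R$ has density $e^{-V}$ with $V''\geq\lambda^{-2}$, then the increasing map that sends the standard Gaussian law to it is $\lambda$-Lipschitz.

\subsection{Proof of Theorem \ref{th_signs}}

We start with the scalar coupling announced in Section \ref{ssec_signs}.

\begin{lemma}
\label{lem_scalar}Let $0<a\leq1/2$, let $\xi$ be a random sign and let $g'$ be an independent standard Gaussian variable. There is a standard Gaussian variable $g$ such that
\[
g=a\xi+\sqrt{1-a^2}\,g'+\zeta,
\]
where $\zeta$ is an odd $1$-Lipschitz function of $g$ and $\E e^{\theta\zeta}\leq\exp(C_0a^6\theta^2)$ for $|\theta|\leq1$. Here $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $Y=a\xi+\sqrt{1-a^2}\,g'$, and let $g=\tilde Y$ be given by Theorem \ref{th_transport}. Then $Y=S(g)$ for an odd increasing map $S$. The density of $Y$ is proportional to
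\[
\exp\Big(-\frac{v^2}{2(1-a^2)}\Big)\cosh\Big(\frac{av}{1-a^2}\Big).
\]
The second derivative of minus its logarithm is at least $(1-2a^2)/(1-a^2)^2\geq1/4$. By Caffarelli's theorem, $0\leq S'\leq2$. Thus $\zeta=g-S(g)$ is an odd $1$-Lipschitz function of $g$. In particular $\E\zeta=0$ and $|\zeta|\leq|g|$.

A Gaussian integration shows that the chi-square divergence of the law of $Y$ from the standard Gaussian law equals
\[
\frac{1}{\sqrt{1-a^4}}\exp\Big(-\frac{a^4}{1-a^4}\Big)\cosh\Big(\frac{a^2}{1-a^4}\Big)-1\leq Ca^8,
\]
as the terms of order $a^4$ cancel. This divergence dominates the relative entropy, so $\E\zeta^2\leq Ca^8$. By H\"older's inequality,
\[
\E\zeta^2e^{|\zeta|}\leq(\E\zeta^2)^{3/4}\big(\E g^2e^{4|g|}\big)^{1/4}\leq Ca^6 .
\]
We conclude with $e^{\theta\zeta}\leq1+\theta\zeta+\theta^2\zeta^2e^{|\zeta|}$, valid for $|\theta|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_signs}]
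Throughout, $N$ is large in terms of $\delta$. Set
\[
t=\sqrt{(\delta/4)\ln N},\qquad k=NQ(t)=N^{1-\delta/8+o(1)},\qquad D=\lceil8/\delta\rceil .
\]
Choose $a=a(\delta)\in(0,1/2]$ so small that $\gamma=a^2/(8D)$ satisfies $16C_0a^6\leq\gamma^2$. Apply Lemma \ref{lem_scalar} independently at each point of $G$. This gives two Gaussian generators $g,g'$ and a vector $\zeta$ such that
\begin{equation}
aX_j(y,\xi)=X_j(y,g)-\sqrt{1-a^2}\,X_j(y,g')-X_j(y,\zeta).  \label{transfer}
\end{equation}
We first consider the set of flat directions
\[
\mathcal Y=\{y\in\R^\Omega\,;\ |y|=1,\ |y|_\infty\leq\gamma/(4t)\}.
\]

\textit{Step 1: the error term.} We claim that, with probability $1-o(N^{-2})$,
\begin{equation}
\big|\{j\in J\,;\ |X_j(y,\zeta)|>a^2t/4\}\big|\leq4DN^{1-\delta/4}\qquad\text{for all }y\in\mathcal Y .  \label{claim}
\end{equation}
For each $i\geq1$ and each value of $(\omega_0,\dots,\omega_i)$ attained on $\mathcal Y$, choose one vector of $\mathcal Y$ with these words. Let $\pi_i(y)$ be the vector chosen for the words of $y$, and let $\pi_0(y)=0$. By (\ref{code}), $\max_\chi|(y-\pi_i(y))_\chi|\leq2\Delta_i$. Let $p=\lceil(\delta/4)\log_2N\rceil$ and consider, for $1\leq l\leq D$, the increments
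\[
z=\pi_{lp}(y)-\pi_{(l-1)p}(y).
\]
Since $\ell_i\leq4^i$, there are at most $\exp(C4^{lp}\ln N)$ increments of level $l$. Each satisfies $|z|\leq2$ and $|z|_\infty\leq\gamma/(2t)$.

Fix such an increment and take $\theta=2t/\gamma$, so that $\theta|z|_\infty\leq1$. Lemma \ref{lem_scalar} gives
\[
\E\exp\big(\pm\theta X_j(z,\zeta)\big)\leq\exp(4C_0a^6\theta^2)\leq e^{t^2}.
\]
As $v_+^2\leq2\theta^{-2}e^{\theta v}$ and $\theta\geq2$, it follows that $\E(|X_j(z,\zeta)|-\gamma t)_+^2\leq e^{-t^2}$. Hence
\[
F_z=\Big(\sum_{j\in J}\big(|X_j(z,\zeta)|-\gamma t\big)_+^2\Big)^{1/2}\qquad\text{satisfies}\qquad\E F_z^2\leq N^{1-\delta/4}.
\]
By (\ref{opnorm}) and Lemma \ref{lem_scalar}, $F_z$ is a Lipschitz function of $g$ with constant $8\sqrt m\,2^{-(l-1)p}$. Inequality (\ref{concentration}) and a union bound show that, with probability at least $1-DN^{-3}$, every increment of every level satisfies
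\[
F_z\leq N^{1/2-\delta/8}+C2^p\sqrt{m\ln N}\leq2N^{1/2-\delta/8}.
\]
Each increment then has at most $4N^{1-\delta/4}$ indices $j$ with $|X_j(z,\zeta)|>\gamma t+1$.

Next, $2^{Dp}\geq N^2$, and $|\zeta|\leq|g|\leq2\sqrt n$ with probability at least $1-e^{-n/2}$. On this event, (\ref{opnorm}) gives $|X_j(y-\pi_{Dp}(y),\zeta)|\leq1$ for all $y\in\mathcal Y$ and all $j$. Since $D(\gamma t+1)+1\leq a^2t/4$, the claim (\ref{claim}) follows.

\smallskip
\textit{Step 2: flat directions.} We have $T^2\geq2\delta\ln N-2\ln\ln N$, so $t+1\leq T-1$. Apply (\ref{count_low}) to $g$ with $u=t$, and (\ref{count_up}) to $g'$ with $u=t+1$. Both fail with probability $o(N^{-2})$, because $NQ(t+1)/m\geq N^{\delta/2}$.

For every $y\in\mathcal Y$, at least $k/16$ indices then satisfy $|X_j(y,g)|>t-3$. At most $4NQ(t+1)=o(k)$ indices satisfy $|X_j(y,g')|>t+4$, and the set in (\ref{claim}) has $o(k)$ elements as well. Taking in (\ref{transfer}) an index in the first set and outside the other two, we obtain
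\begin{equation}
|\Gamma^\top y|_\infty\geq\frac1a\Big(t-3-\Big(1-\frac{a^2}2\Big)(t+4)-\frac{a^2t}{4}\Big)\geq\frac{at}{8}\qquad\text{for all }y\in\mathcal Y.  \label{flat}
\end{equation}

\smallskip
\textit{Step 3: large coordinates.} Let $q=\lceil t^2\rceil$, so that $2^q\leq N^{\delta/4}$. For $S\subset\Omega$ with $|S|\leq q$ and signs $(\tau_i)_{i\in S}$, set
\[
W_j=\prod_{i\in S}(1+\tau_i\xi_{i-j})\geq0 .
\]
Then $\E W_j=1$, and $\E W_j\xi_{i-j}=0$ for $i\in\Omega\setminus S$. Changing one sign of the generator modifies at most $q+1$ terms of $\sum_jW_j$ or of $\sum_jW_j\xi_{i-j}$, each by at most $2^{q+1}$. By the bounded differences inequality \cite{BLM13}, each of the bounds
\begin{equation}
\frac1N\sum_{j\in J}W_j\geq\frac12,\qquad\Big|\frac1N\sum_{j\in J}W_j\xi_{i-j}\Big|\leq\frac1{2\sqrt m}\quad(i\in\Omega\setminus S)  \label{weights}
\end{equation}
fails with probability at most $2\exp(-cN^{\delta/2}/q^2)$. There are only $\exp(O(\ln^2N))$ choices of $(S,\tau,i)$. So all these bounds hold together with probability $1-o(N^{-2})$.

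Take any $y\in\R^\Omega$ and write $y=y_S+y'$, where $y_S$ is the restriction of $y$ to $S$. Choose $\tau$ with $\tau_iy_i=|y_i|$ on $S$. Whenever $W_j\neq0$ we have $X_j(y_S,\xi)=|y_S|_1$. Averaging $X_j(y,\xi)$ with the weights $W_j$ and using (\ref{weights}) gives
\begin{equation}
|\Gamma^\top y|_\infty\geq|y_S|_1-\frac{|y'|_1}{\sqrt m}\geq|y_S|_1-|y'| .  \label{spiky}
\end{equation}

\smallskip
\textit{Step 4: conclusion.} With probability at least $1-N^{-2}$, both (\ref{flat}) and (\ref{spiky}) hold. Let $y\neq0$ and let $S$ index its $\min\{q,m\}$ largest coordinates in absolute value. Then $|y'|_\infty\leq|y_S|_1/t^2$. Set $\kappa=\min\{\gamma/4,a/16\}$.

If $|y_S|_1\leq\kappa t|y'|$, then $y'/|y'|\in\mathcal Y$, and (\ref{flat}) gives
\[
|\Gamma^\top y|_\infty\geq\frac{at}8|y'|-|y_S|_1\geq\frac{at}{16}|y'| .
\]
Otherwise, since $\kappa t\geq2$, (\ref{spiky}) gives $|\Gamma^\top y|_\infty\geq|y_S|_1/2$. In both cases,
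\[
|\Gamma^\top y|_\infty\geq c(\delta)\big(|y_S|_1+t|y'|\big)\geq c(\delta)\sup\big\{\langle y,v\rangle\,;\ v\in B_\infty^m\cap tB_2^m\big\}.
\]
The left-hand side is the support function of $\Gamma B_1^N$. As $t=\sqrt{(\delta/4)\ln N}$, the inclusion follows.
\end{proof}

\subsection{Proofs related to Section \ref{ssec_cs}}

\begin{proof}[Proof of Corollary \ref{cor_quotient}]
Under (\textbf{G}),
\[
\ln(1/\eta)=\ln(N/m)-\ln\ln N\geq\frac{\delta}{1+\delta}\ln(N/m),
\]
and this quantity tends to infinity with $N$. Corollary \ref{cor_inradius} gives $r(\Gamma)\geq c(\delta)\sqrt{\ln(eN/m)}$ for large $N$, and we apply (\ref{best_d}).

Under (\textbf{S}), Theorem \ref{th_signs} provides for each $w$ a vector $u$ such that $\Gamma u=\sqrt m\,w$ and
\[
|u|_1\leq\frac{\sqrt m}{c(\delta)}\max\Big\{|w|_\infty,\frac{|w|}{\sqrt{\ln N}}\Big\}\leq\frac{2}{c(\delta)}\sqrt{s_*}\,\|w\|_{\mathrm{cl}} .
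\]
For the converse, the assumptions imply $T+C=o(\sqrt{\ln(eN/m)})$. The assertion follows from Proposition \ref{prop_interval} and (\ref{best_d}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bp}]
For a Gaussian or sign generator and any fixed $\Omega$, the condition $m\geq Cs\ln^4N$ ensures that, with probability at least $1-N^{-2}$, the restricted isometry constant of order $2s$ of $A$ is at most $1/2$ (\cite{KMR14}, Theorem 4.1). On this event, Theorems 6.13 and 4.25 of \cite{FR13} give, for all $x,z\in\R^N$ and $p\in[1,2]$,
\[
|z-x|_p\leq Cs^{1/p-1}\big(|z|_1-|x|_1+2\sigma_s(x)\big)+C's^{1/p-1/2}|A(z-x)|,
\]
with absolute constants $C$ and $C'$. By Corollary \ref{cor_quotient}, there is $u$ with $Au=w$ and $|u|_1\leq d(\delta)\sqrt{s_*}\|w\|$. The vector $x+u$ is feasible for basis pursuit, so $|\hat x|_1-|x|_1\leq|u|_1$. It remains to take $z=\hat x$ and to use $A(\hat x-x)=w$, $|w|\leq\|w\|$ and $s\leq s_*$.
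\end{proof}

\begin{thebibliography}{GKKMR22}

\bibitem[AAV18]{AAV18} A. R. Asadi, E. Abbe and S. Verd\'u. Chaining mutual information and tightening generalization bounds. In \textit{Advances in Neural Information Processing Systems 31}, 2018.

\bibitem[BA18]{BA18} S. Brugiapaglia and B. Adcock. Robustness to unknown error in sparse regularization. \textit{IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart. \textit{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Bou14]{Bou14} J. Bourgain. An improved estimate in the restricted isometry problem. In \textit{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116. Springer, 2014.

\bibitem[Caf00]{Caf00} L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \textit{Comm. Math. Phys.}, 214, 2000.

\bibitem[DGT09]{DGT09} N. Dafnis, A. Giannopoulos and A. Tsolomitis. Asymptotic shape of a random polytope in a convex body. \textit{J. Funct. Anal.}, 257, 2009.

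\bibitem[DPW09]{DPW09} R. DeVore, G. Petrova and P. Wojtaszczyk. Instance-optimality in probability with an $\ell_1$-minimization decoder. \textit{Appl. Comput. Harmon. Anal.}, 27, 2009.

\bibitem[Fou14]{Fou14} S. Foucart. Stability and robustness of $\ell_1$-minimizations with Weibull matrices and redundant dictionaries. \textit{Linear Algebra Appl.}, 441, 2014.

\bibitem[FR13]{FR13} S. Foucart and H. Rauhut. \textit{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem[GKKMR22]{GKKMR22} O. Gu\'edon, F. Krahmer, C. K\"ummerle, S. Mendelson and H. Rauhut. On the geometry of polytopes generated by heavy-tailed random vectors. \textit{Commun. Contemp. Math.}, 24, 2022.

\bibitem[Glu89]{Glu89} E. D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \textit{Math. USSR-Sb.}, 64, 1989.

\bibitem[HR17]{HR17} I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier matrices. In \textit{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169. Springer, 2017.

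\bibitem[KKR18]{KKR18} F. Krahmer, C. K\"ummerle and H. Rauhut. A quotient property for matrices with heavy-tailed entries and its application to noise-blind compressed sensing. arXiv:1806.04261, 2018.

\bibitem[KM15]{KM15} V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. \textit{Int. Math. Res. Not.}, 2015.

\bibitem[KMR14]{KMR14} F. Krahmer, S. Mendelson and H. Rauhut. Suprema of chaos processes and the restricted isometry property. \textit{Comm. Pure Appl. Math.}, 67, 2014.

\bibitem[LPRT05]{LPRT05} A. E. Litvak, A. Pajor, M. Rudelson and N. Tomczak-Jaegermann. Smallest singular value of random matrices and geometry of random polytopes. \textit{Adv. Math.}, 195, 2005.

\bibitem[Men15]{Men15} S. Mendelson. Learning without concentration. \textit{J. ACM}, 62, 2015.

\bibitem[MRW18]{MRW18} S. Mendelson, H. Rauhut and R. Ward. Improved bounds for sparse recovery from subsampled random convolutions. \textit{Ann. Appl. Probab.}, 28, 2018.

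\bibitem[Nov62]{Nov62} A. B. J. Novikoff. On convergence proofs on perceptrons. In \textit{Proceedings of the Symposium on the Mathematical Theory of Automata}, 1962.

\bibitem[QZEW20]{QZEW20} Q. Qu, Y. Zhang, Y. C. Eldar and J. Wright. Convolutional phase retrieval via gradient descent. \textit{IEEE Trans. Inform. Theory}, 66, 2020.

\bibitem[Roy14]{Roy14} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \textit{Far East J. Theor. Stat.}, 48, 2014.

\bibitem[RRT12]{RRT12} H. Rauhut, J. Romberg and J. A. Tropp. Restricted isometries for partial random circulant matrices. \textit{Appl. Comput. Harmon. Anal.}, 32, 2012.

\bibitem[Tal96]{Tal96} M. Talagrand. Transportation cost for Gaussian and other product measures. \textit{Geom. Funct. Anal.}, 6, 1996.

\bibitem[Woj10]{Woj10} P. Wojtaszczyk. Stability and instance optimality for Gaussian measurements in compressed sensing. \textit{Found. Comput. Math.}, 10, 2010.

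\end{thebibliography}

\end{document}
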